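# Large values of quadratic $L$-functions at 1 and the second Montgomery–Vaughan conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show unconditionally that $L(1,\chi_d)\ge e^\gamma(\log\log x+\log\log\log x-1/5)$ for more than $x^{1/2}$ fundamental discriminants $d\le x$. This goes beyond what was known under the Generalised Riemann Hypothesis, but misses by $1/5$ the threshold conjectured by Montgomery and Vaughan.

**Contents**

§ 1. Introduction
§ 2. Two families of resonators
§ 3. Estimate of $c^*$
§ 4. Proof of Theorem 4
§ 5. Proof of Corollary 5
§ 6. Proof of Theorem 3
§ 7. Proof of Theorem 2
§ 8. Proof of Theorem 1
References

## § 1. Introduction

For a fundamental discriminant $d$, let $\chi_d$ be the associated primitive quadratic character. Through Dirichlet's formula, $L(1,\chi_d)$ governs the class number and the regulator of $\mathbb Q(\sqrt d)$, and it is an old problem to decide how large it can be. Write $\log_j$ for the $j$th iterate of the logarithm and $\gamma$ for Euler's constant. Under the Generalised Riemann Hypothesis (GRH), Littlewood [11] proved that $L(1,\chi_d)\le\{2+o(1)\}e^\gamma\log_2|d|$. Chowla [3] showed unconditionally that half of this size is reached infinitely often.

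The finer results concern the inequality
$$L(1,\chi_d)\ge e^\gamma(\log_2x+\log_3x+\tau).\tag{1.1}$$
Let $F(x,\tau)$ be the number of fundamental discriminants $|d|\le x$ which satisfy it. The following is known for large $x$.

(i) Under GRH, Granville & Soundararajan ([9], Theorem 5a) found $\gg x^{1/2}$ solutions for every fixed
$$\tau<-\log(2\log2)=-0.3266\ldots\tag{1.2}$$
Unconditionally they reached $\tau=-\log_4x-10$ by the pigeonhole principle ([9], Theorem 5b).

(ii) Also under GRH, Darbar & Maiti [4] treated (1.1) by the long resonance method, and Dong & Liu [7] carried this over to number fields. The range obtained in [7] is $\tau<-0.4559\ldots$

(iii) Recently Lamzouri [10] produced solutions of (1.1) in the whole range (1.2) without any hypothesis.

To our knowledge the constant in (1.2) has not been improved since 2003, even under GRH. The random Euler product studied in [9] predicts
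$$F(x,\tau)=x^{1-e^{\tau-C_1}+o(1)}\qquad(\tau<C_1=0.8187\ldots).\tag{1.3}$$
The value $\tau=0$ is the subject of the second of three conjectures of Montgomery & Vaughan [13]. Its part on large values reads as follows (see [9], § 1).

**Conjecture.** *There are constants $0<\theta<\Theta<1$ such that, for large $x$, the number of fundamental discriminants $|d|\le x$ with $L(1,\chi_d)\ge e^\gamma(\log_2|d|+\log_3|d|)$ lies between $x^\theta$ and $x^\Theta$.*

The upper bound was deduced from GRH in [9]. We are concerned with the lower bound, which is open even under GRH.

Put $H(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$ and, for $0\le\rho\le1$,
$$R_1(\rho):=H\Big(\frac{1-\sqrt{1-\rho^2}}2\Big),\qquad R_2(\rho):=\log2-H\Big(\frac{1-\sqrt\rho}2\Big).\tag{1.4}$$
Let $R$ be the continuous function on $[0,1]$ which equals $R_1$ on $[0,\,0.55]$, equals $R_2$ at the six points
$$0.9^2,\quad0.94^2,\quad0.97^2,\quad0.99^2,\quad0.998^2,\quad1,\tag{1.5}$$
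and is linear on each of the six intervals into which these points cut $[0.55,\,1]$. Define
$$c^*:=-\int_0^1\log\big(2R'(\rho)\big)\,d\rho.\tag{1.6}$$
By Lemma 3.3 below, $c^*>-1/5$.

**Theorem 1.** *For fixed $\tau<c^*$ and $x\to\infty$, we have unconditionally*
$$F(x,\tau)\ge x^{1-\frac12e^{\tau-c^*}+o(1)}.\tag{1.7}$$
*This remains true if only positive discriminants with exactly two prime factors are counted. In particular, for all large $x$, more than $x^{1/2}$ fundamental discriminants $0<d\le x$ satisfy*
$$L(1,\chi_d)\ge e^\gamma\big(\log_2x+\log_3x-\tfrac15\big).\tag{1.8}$$

A zero-free half-plane gives access to prime discriminants of either sign, and to small values.

**Theorem 2.** *Let $\frac12\le\vartheta<1$, and suppose that no Dirichlet $L$-function vanishes for $\operatorname{Re}s>\vartheta$. Fix $\iota\in\{\pm1\}$ and $\tau<c^*+\log(2-2\vartheta)$. Then at least $x^{1-\frac12e^{\tau-c^*}+o(1)}$ primes $q\le x$, $q\equiv\iota\pmod 4$, are such that $d=\iota q$ satisfies (1.1). The same count holds for the inequality*
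$$L(1,\chi_d)\le\zeta(2)e^{-\gamma}(\log_2x+\log_3x+\tau)^{-1}.\tag{1.9}$$
*Under GRH one may therefore take $\tau=-1/5$ in both assertions.*

**Remark 1.** (i) We do not prove the Conjecture. Its lower bound would follow from (1.7) with a positive constant in place of $c^*$. Theorem 1 reduces the deficit from $0.3266\ldots$ to less than $0.2$.

(ii) The proof of Theorem 1 uses no information on the zeros of $L(s,\chi_d)$. According to the preprint [15], the hypothesis of Theorem 2 holds with $\vartheta=7/8$, which allows every $\tau<c^*-\log4$.

The proofs rest on weights taken from coding theory. For a finite set $I$, a real function $G$ on $\{\pm1\}^I$ has a unique expansion
$$G(v)=\sum_{S\subset I}\widehat G(S)\,v_S,\qquad v_S:=\prod_{i\in S}v_i.$$
We write $G\succeq0$ if all the coefficients $\widehat G(S)$ are non-negative. Such functions are stable under sums and products, and they satisfy
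$$|G(v)|\le G(\mathbf 1)=\sum_S\widehat G(S),\qquad \mathbf 1:=(1,\dots,1).\tag{1.10}$$
By a *resonator* we mean a function $K$ such that
$$K(v)\ge0\ \text{ for all }v,\qquad K\succeq0,\qquad\widehat K(\varnothing)=1.$$
When $I$ is the set of primes $p\le y$, put
$$L(v;y):=\prod_{p\le y}(1-v_p/p)^{-1}.$$
We say that $K$ has *level* $\Lambda$ if
$$\big(\log L(v;y)-\Lambda\big)K(v)\succeq0.\tag{1.11}$$

Theorem 1 has an arithmetic part and an extremal part. The arithmetic part turns a resonator into discriminants.

**Theorem 3.** *Let $x$ be large and $y\le(\log x)^2$. Let $K$ be a resonator on the primes $p\le y$, of level $\Lambda\ge0$, with $K(\mathbf 1)\le x^{1/2}(\log x)^{-3}$. Then*
$$\log L(1,\chi_d)\ge\Lambda-1/\log x$$
*for at least $x/\{K(\mathbf 1)(\log x)^4\}$ discriminants $d=q_1q_2\le x$, where $q_1,q_2$ are distinct primes congruent to $1$ modulo $4$.*

The extremal part asks for a high level at a small cost $\log K(\mathbf 1)$. We shall impose a bias $\rho_p$ at the prime $p$, gaining about $\rho_p/p$ in the level and paying $R(\rho_p)$. The best allocation is governed by the saddle-point equation
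$$2R'(\rho_p)=\kappa/p,\tag{1.12}$$
with a single parameter $\kappa$. In the random model of [9] the corresponding bias is a hyperbolic tangent.

**Theorem 4.** *For each $\varepsilon>0$ there is $A>0$ with the following property. For all large $\kappa$, there is a resonator $K$ on the primes $p\le A\kappa$, of some level $\Lambda$, such that*
$$e^\Lambda\ge e^\gamma(\log\kappa+c^*-\varepsilon),\qquad\log K(\mathbf 1)\le\big(\tfrac12+\varepsilon\big)\frac\kappa{\log\kappa}.\tag{1.13}$$

**Corollary 5.** *Fix $\tau\in\mathbb R$ and $\xi>\frac12e^{\tau-c^*}$. For all large $x$ there are $y\le(\log x)^2$ and a resonator $K$ on the primes $p\le y$, of level $\Lambda\ge0$, such that*
$$e^{\Lambda-1/\log x}\ge e^\gamma(\log_2x+\log_3x+\tau),\qquad K(\mathbf 1)\le x^\xi.\tag{1.14}$$

**Remark 2.** (i) Condition (1.11) is a weighted form of Delsarte's linear programming condition [6]. The function $R_1$ is the first bound of McEliece, Rodemich, Rumsey & Welch [12] for binary codes, and $R_2$ is the bound of Elias and Bassalygo [2]. Lemmas 2.1 and 2.2 restate these known bounds in the form that we need. In the first we follow the eigenvector argument of Friedman & Tillich [8] and Navon & Samorodnitsky [14].

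(ii) The average over pairs of characters in § 6 replaces the pigeonhole principle of [9]. Discarding the large primes by positivity is an idea taken from the long resonance method of Aistleitner, Mahatab & Munsch [1]. Resonators optimised against an entropy also occur in the recent preprint [16] on small values.

(iii) The linear function $\rho\log2$ in place of $R$ corresponds to prescribing $\chi_d(p)=1$ at the first primes. In this case (1.6) returns the constant in (1.2).

## § 2. Two families of resonators

Call a pair $(\rho,r)$ *attainable* if, for every $\eta>0$ and all large $n$, there is a resonator $K$ on $\{\pm1\}^n$ with
$$\Big(\sum_{i\le n}v_i-(\rho-\eta)n\Big)K(v)\succeq0,\qquad\log K(\mathbf 1)\le(r+\eta)n.\tag{2.1}$$
Since $K\succeq0$, it is enough to check the first condition with any larger number in place of $(\rho-\eta)n$.

**Lemma 2.1.** *For $0<\rho<1$, the pair $(\rho,R_1(\rho))$ is attainable.*

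*Proof.* Let $\alpha:=(1-\sqrt{1-\rho^2})/2$, so that $0<\alpha<\frac12$ and $\rho=2\sqrt{\alpha(1-\alpha)}$. Put $k:=\lfloor\alpha n\rfloor$, and let $\mathcal M$ be the family of subsets of $\{1,\dots,n\}$ with at most $k$ elements. The usual estimate for binomial sums gives $|\mathcal M|\le e^{nH(\alpha)}$.

Join two members of $\mathcal M$ when their symmetric difference is a single point. Let $\lambda$ be the largest eigenvalue of the adjacency matrix of this graph. By the Perron–Frobenius theorem it has an eigenvector $(w(S))_{S\in\mathcal M}$ with $w(S)\ge0$ and $\sum w(S)^2=1$. Define
$$Q(v):=\sum_{S\in\mathcal M}w(S)v_S,\qquad K:=Q^2.$$
Then $K$ is a resonator, and the Cauchy–Schwarz inequality gives
$$K(\mathbf 1)\le|\mathcal M|\le e^{nR_1(\rho)}.$$

Consider the coefficient of $v_S$ in $(\sum_iv_i-\lambda)Q$. For $S\in\mathcal M$ it vanishes by the eigenvalue equation. For $S\notin\mathcal M$ it is a sum of values of $w$, hence non-negative. Multiplying by $Q\succeq0$, we get
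$$\Big(\sum_iv_i-\lambda\Big)K\succeq0.$$

It remains to bound $\lambda$ from below. Let $\ell:=\lfloor\sqrt n\rfloor$. Take the vector equal to $\binom nj^{-1/2}$ on the sets of size $j$ for $k-\ell<j\le k$, and to $0$ elsewhere. Its squared norm is $\ell$. There are $\binom nj(n-j)$ edges between the sets of sizes $j$ and $j+1$, so the Rayleigh quotient yields
$$\lambda\ge\frac2\ell\sum_{k-\ell<j<k}\sqrt{(j+1)(n-j)}=\{\rho+o(1)\}n.\qquad\square$$

**Lemma 2.2.** *For $0<\rho<1$, the pair $(\rho,R_2(\rho))$ is attainable.*

*Proof.* Choose $m\equiv n\pmod2$ with $m=n\sqrt\rho+O(1)$. Let $\phi$ be the indicator function of
$$\Sigma:=\{u\in\{\pm1\}^n:u_1+\dots+u_n=m\}.$$
Write $(f*g)(v):=2^{-n}\sum_uf(u)g(uv)$, where $uv$ is the coordinatewise product. The coefficients of $f*f$ are the numbers $\widehat f(S)^2$, so $f*f\succeq0$ for every real $f$. Hence
$$K:=(2^n/|\Sigma|)^2\,\phi*\phi$$
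is a resonator. By Stirling's formula,
$$K(\mathbf 1)=2^n/|\Sigma|=e^{\{R_2(\rho)+o(1)\}n}.$$

If $u$ and $uv$ both belong to $\Sigma$, then
$$\sum_i\Big(u_i-\frac mn\Big)\Big(u_iv_i-\frac mn\Big)=\sum_iv_i-\frac{m^2}n.$$
With $\phi_i(u):=(u_i-m/n)\phi(u)$, it follows that
$$\Big(\sum_iv_i-\frac{m^2}n\Big)(\phi*\phi)=\sum_i\phi_i*\phi_i\succeq0.$$
As $m^2/n=\rho n+O(1)$, we obtain (2.1). $\square$

## § 3. Estimate of $c^*$

We evaluate (1.6) exactly with $R_1$ in place of $R$, and then estimate the effect of the modification on $[0.55,\,1]$. In this section $u=u(\rho)\ge0$ is defined by $\rho\cosh u=1$.

**Lemma 3.1.** *We have $R_1'(\rho)=u/\sinh u$. The function $\log R_1'$ is strictly increasing and concave on $(0,1]$.*

*Proof.* The argument of $H$ in the definition of $R_1$ is $\alpha=(1-\tanh u)/2$. We have $H'(\alpha)=2u$ and $d\alpha/d\rho=1/(2\sinh u)$, which gives the formula. Moreover
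$$\frac u{\sinh u}=\int_0^\infty\frac{dt}{\cosh t+\cosh u}=\int_0^\infty\frac{\rho}{1+\rho\cosh t}\,dt.$$
The last integrand is positive, strictly increasing and concave in $\rho$. So is $R_1'$, and the assertion on its logarithm follows. $\square$

**Lemma 3.2.** *We have*
$$c_0:=-\int_0^1\log\big(2R_1'(\rho)\big)\,d\rho=\gamma+\log(8\pi^2)-4\log\Gamma(\tfrac14)=-0.205973\ldots$$

*Proof.* Since $\sinh u=\sqrt{1-\rho^2}/\rho$, we have $\int_0^1\log\sinh u\,d\rho=\log2$. Lemma 3.1 therefore gives
$$c_0=-\int_0^1\log u\,d\rho.$$
For $s>0$, an integration by parts shows that
$$\int_0^1u^s\,d\rho=s\int_0^\infty\frac{u^{s-1}}{\cosh u}\,du=2\,\Gamma(1+s)L(s,\chi_{-4}).$$
The two outer members are holomorphic for $\operatorname{Re}s>-1$, so we may differentiate at $s=0$. We have $L(0,\chi_{-4})=\frac12$ and, by Lerch's formula,
$$L'(0,\chi_{-4})=\log\frac{\Gamma(1/4)}{2\Gamma(3/4)}=\log\frac{\Gamma(1/4)^2}{2\sqrt2\,\pi}.$$
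Thus $c_0=\gamma-2L'(0,\chi_{-4})$, which is the stated value. $\square$

**Lemma 3.3.** *The function $R$ is increasing and convex, and $c^*>-0.1998$.*

*Proof.* We have $R(0.55)\approx0.284635$ and $R_1'(0.55)\approx0.79354$. The six linear pieces of $R$ are listed below, the third and fourth columns being rounded.

| right endpoint | length | $R$ at right endpoint | slope | upper bound for $\log(\text{slope})$ |
|---|---|---|---|---|
| 0.81 | 0.26 | 0.494632 | 0.8077 | −0.2135 |
| 0.8836 | 0.0736 | 0.558405 | 0.8665 | −0.1432 |
| 0.9409 | 0.0573 | 0.615265 | 0.9923 | −0.0076 |
| 0.9801 | 0.0392 | 0.661668 | 1.1838 | 0.1688 |
| 0.996004 | 0.015904 | 0.685240 | 1.4821 | 0.3936 |
| 1 | 0.003996 | 0.693147 | 1.9788 | 0.6826 |

The slopes increase and the first exceeds $R_1'(0.55)$. With Lemma 3.1, this proves the first assertion. The second and last columns give
$$\int_{0.55}^1\log R'(\rho)\,d\rho<-0.05088.\tag{3.1}$$

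At $\rho=0.55,\,0.60,\,\dots,\,0.95,\,1$, the function $-\log R_1'(\rho)=\log\{(\sinh u)/u\}$ is at most, respectively,
$$0.2313,\ \ 0.1937,\ \ 0.1603,\ \ 0.1303,\ \ 0.1034,\ \ 0.0789,\ \ 0.0566,\ \ 0.0362,\ \ 0.0174,\ \ 0.$$
The trapezoidal rule underestimates the integral of a concave function. Hence
$$\int_{0.55}^1\log R_1'(\rho)\,d\rho>-0.04463.\tag{3.2}$$
From Lemma 3.2, (3.1) and (3.2),
$$c^*=c_0+\int_{0.55}^1\log\frac{R_1'(\rho)}{R'(\rho)}\,d\rho>-0.20598-0.04463+0.05088>-0.1998.\qquad\square$$

## § 4. Proof of Theorem 4

**1° Choice of the biases**

Divide $[0,\,0.55]$ into equal intervals of small length $h$, and adjoin the points (1.5). This gives a subdivision $0=\rho_0<\rho_1<\dots<\rho_J=1$. Put
$$r_j:=R(\rho_j)\quad(0\le j\le J),\qquad t_j:=\frac{\rho_j-\rho_{j-1}}{2(r_j-r_{j-1})}\quad(1\le j\le J).$$
Then $r_0=0$ and $r_J=\log2$. For $0<j<J$, the pair $(\rho_j,r_j)$ is attainable by Lemmas 2.1 and 2.2. By Lemma 3.1 and the table in § 3, we have $t_1>\dots>t_J>0$.

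In accordance with (1.12), we shall assign the bias $\rho_j$ to the primes in $(t_{j+1}\kappa,\,t_j\kappa]$ and the bias $1$ to the primes $p\le t_J\kappa$. Summation by parts gives
$$t_J\log2+\sum_{0<j<J}r_j(t_j-t_{j+1})=\sum_{j=1}^Jt_j(r_j-r_{j-1})=\frac12\tag{4.1}$$
and
$$B:=\log t_J+\sum_{0<j<J}\rho_j\log\frac{t_j}{t_{j+1}}=\sum_{j=1}^J(\rho_j-\rho_{j-1})\log t_j.\tag{4.2}$$

In the last sum, the terms with $\rho_j>0.55$ add up to $-\int_{0.55}^1\log(2R')\,d\rho$. For the others we have $1/t_j\le2R_1'(\rho_j)$, so they contribute at least $-\int_h^{0.55+h}\log(2R_1')\,d\rho$. We can therefore fix $h$ so that
$$B>c^*-\varepsilon/2.\tag{4.3}$$

Set $A:=t_1$. Let $0<\eta<\rho_1$, and let $\kappa$ be large in terms of $\eta$. In the rest of this section, implied constants depend only on the subdivision.

**2° The local resonators**

For $v_p=\pm1$ we have
$$\ell_p(v_p):=-\log(1-v_p/p)=a_pv_p+b_p,\tag{4.4}$$
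where
$$a_p:=\frac12\log\frac{p+1}{p-1}\ge\frac1p,\qquad b_p:=-\frac12\log(1-p^{-2})>0.$$

For $p\le t_J\kappa$ we use the resonator $K_p:=1+v_p$. It satisfies
$$\big(\ell_p(v_p)-\ell_p(1)\big)K_p=0,\qquad K_p(1)=2.\tag{4.5}$$

For $0<j<J$, cut $(t_{j+1},t_j]$ into finitely many intervals $U=(t,t']$ with $t'/t\le1+\eta$, independently of $\kappa$. By the prime number theorem, the number $n_U$ of primes with $p/\kappa\in U$ is $\{t'-t+o(1)\}\kappa/\log\kappa$.

On these primes, let $K_U$ be a resonator satisfying (2.1) for the pair $(\rho_j,r_j)$. By (4.4), $\ell_p(v_p)-v_p/(t'\kappa)\succeq0$ for each of them. Consequently
$$\Big(\sum_{p/\kappa\in U}\ell_p(v_p)-\lambda_U\Big)K_U\succeq0,\qquad\lambda_U:=\frac{(\rho_j-\eta)n_U}{t'\kappa}.\tag{4.6}$$
Since $1-t/t'=\{1+O(\eta)\}\log(t'/t)$, we have
$$\lambda_U=\{\rho_j+O(\eta)\}\frac{\log(t'/t)}{\log\kappa},\qquad\log K_U(\mathbf 1)\le\{r_j+O(\eta)\}(t'-t)\frac\kappa{\log\kappa}.\tag{4.7}$$

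**3° The product**

Define
$$K:=\prod_{p\le t_J\kappa}K_p\prod_UK_U,\qquad\Lambda:=\sum_{p\le t_J\kappa}\ell_p(1)+\sum_U\lambda_U.$$
The factors depend on disjoint sets of variables, so $K$ is a resonator on the primes $p\le A\kappa$. Multiply each of the relations (4.5) and (4.6) by the remaining factors of $K$, and add. This shows that $K$ has level $\Lambda$.

From (4.5), (4.7) and (4.1),
$$\log K(\mathbf 1)\le\big\{\tfrac12+O(\eta)\big\}\frac\kappa{\log\kappa}.$$
Mertens' formula, with the error term supplied by the prime number theorem, gives
$$\sum_{p\le t_J\kappa}\ell_p(1)=\gamma+\log_2\kappa+\frac{\log t_J}{\log\kappa}+O\Big(\frac1{(\log\kappa)^2}\Big).$$
Together with (4.7) and (4.2), this leads to
$$\Lambda=\gamma+\log_2\kappa+\frac{B+O(\eta)}{\log\kappa}.$$
Hence $e^\Lambda\ge e^\gamma\{\log\kappa+B+O(\eta)\}$. By (4.3), both inequalities in (1.13) hold once $\eta$ is small enough. $\square$

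## § 5. Proof of Corollary 5

Choose $\varepsilon>0$ with $(\frac12+\varepsilon)e^{\tau-c^*+2\varepsilon}\le\xi$, and apply Theorem 4 with
$$\kappa:=e^{\tau-c^*+2\varepsilon}(\log x)\log_2x.$$
For large $x$ we have $y:=A\kappa\le(\log x)^2$ and $\log\kappa\ge\log_2x$. So (1.13) gives $K(\mathbf 1)\le x^\xi$ and
$$e^\Lambda\ge e^\gamma(\log_2x+\log_3x+\tau+\varepsilon).$$
In particular $\Lambda\ge0$. Multiplication by $e^{-1/\log x}$ changes the right-hand side by $o(1)$, and (1.14) follows. $\square$

## § 6. Proof of Theorem 3

Let $\mathcal Q$ be the set of primes $q\equiv1\pmod4$ in $(\frac12\sqrt x,\sqrt x\,]$, and put
$$N:=|\mathcal Q|\asymp\sqrt x/\log x.$$
To each ordered pair $(q_1,q_2)\in\mathcal Q^2$ attach the character $\psi:=\chi_{q_1}\chi_{q_2}$. If $q_1\ne q_2$, then $d=q_1q_2\le x$ is a fundamental discriminant and $\psi=\chi_d$.

For every pair we have $\psi(p)=\pm1$ when $p\le y$. Given a function $G$ of $(v_p)_{p\le y}$, we write $G(\psi)$ for its value at $v_p=\psi(p)$. We denote by $\langle\,\cdot\,\rangle$ the mean over all $N^2$ pairs, the diagonal included.

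**Lemma 6.1.** *If $G\succeq0$, then $\langle G(\psi)\rangle\ge\widehat G(\varnothing)$, and $\langle\psi(n)G(\psi)\rangle\ge0$ for all $n\ge1$.*

*Proof.* For every integer $m\ge1$,
$$\langle\psi(m)\rangle=\Big(\frac1N\sum_{q\in\mathcal Q}\chi_q(m)\Big)^2\ge0.$$
Both assertions follow on writing $G(\psi)=\sum_S\widehat G(S)\,\psi\big(\prod_{p\in S}p\big)$. $\square$

Put
$$\sigma:=1+(\log x)^{-4},\qquad\delta:=1/(2\log x).$$

**Lemma 6.2.** *Under the hypotheses of Theorem 3,*
$$\big\langle\big(\log L(\sigma,\psi)-\Lambda+\delta\big)K(\psi)\big\rangle\ge\delta/2.\tag{6.1}$$

*Proof.* The Euler product converges absolutely at $\sigma$. Replacing $\sigma$ by $1$ in the factors with $p\le y$ changes its logarithm by $O((\sigma-1)\log y)$. Thus
$$\log L(\sigma,\psi)=\log L(\psi;y)+\sum_{p>y}\sum_{\nu\ge1}\frac{\psi(p^\nu)}{\nu p^{\nu\sigma}}+O\big((\log x)^{-3}\big).$$
Subtract $\Lambda$, multiply by $K(\psi)$ and take the mean.

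By (1.11) and Lemma 6.1, the mean of $(\log L(\psi;y)-\Lambda)K(\psi)$ is non-negative. By the same lemma, so is the contribution of each term of the double series. As $K(\psi)\ge0$, the error term contributes at least $-\frac12\delta\langle K(\psi)\rangle$.

The left-hand side of (6.1) is therefore at least $\frac12\delta\langle K(\psi)\rangle$. Finally $\langle K(\psi)\rangle\ge\widehat K(\varnothing)=1$. $\square$

We can now prove Theorem 3. Let $M$ be the number of pairs for which
$$\log L(\sigma,\psi)>\Lambda-\delta.\tag{6.2}$$
Only these pairs can give positive terms in (6.1). By (1.10) and $\Lambda\ge0$, each term is at most
$$(\log\zeta(\sigma)+\delta)K(\mathbf 1)\le5K(\mathbf 1)\log_2x.$$
Hence
$$M\ge\frac{N^2}{20K(\mathbf 1)(\log x)\log_2x}.$$

The hypothesis on $K(\mathbf 1)$ gives $N/K(\mathbf 1)\gg(\log x)^2$, so $M\ge2N$ for large $x$. At least $M/2$ of these pairs are thus off the diagonal. They produce at least
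$$\frac M4\gg\frac x{K(\mathbf 1)(\log x)^3\log_2x}$$
distinct discriminants $d$, which exceeds the required number when $x$ is large.

It remains to pass from $\sigma$ to $1$. For these $d$, partial summation gives the classical bound $L'(s,\chi_d)\ll(\log x)^2$ for $1\le s\le2$. So
$$L(1,\chi_d)=L(\sigma,\chi_d)+O\big((\log x)^{-2}\big).$$
By (6.2) we have $L(\sigma,\chi_d)\ge\frac12$, and therefore
$$\log L(1,\chi_d)\ge\Lambda-\delta+O\big((\log x)^{-2}\big)\ge\Lambda-1/\log x.\qquad\square$$

## § 7. Proof of Theorem 2

Here the positivity of Lemma 6.1 is replaced by cancellation over primes. Implied constants may depend on $\vartheta$.

**Lemma 7.1.** *Under the hypothesis of Theorem 2, for every character $\chi$ modulo $m$ and every $X\ge2$,*
$$\sum_{p\le X}\chi(p)\log p=\delta_\chi X+O\big(X^\vartheta\log^2(mX)\big),\tag{7.1}$$
*where $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. Moreover, with $z:=(\log x)^{6/(1-\vartheta)}$ and $1<|d|\le x$,*
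$$\log L(1,\chi_d)=-\sum_{p\le z}\log\big(1-\chi_d(p)/p\big)+O\big((\log x)^{-4}\big).\tag{7.2}$$

*Proof.* Formula (7.1) is the standard consequence of the explicit formula truncated at height $\sqrt X$, since every zero has real part at most $\vartheta$ (see [5], Chapters 17–20). By partial summation it gives
$$\sum_{p>z}\frac{\chi_d(p)}p\ll z^{\vartheta-1}(\log x)^2=(\log x)^{-4}.$$
The higher powers of the primes $p>z$ contribute $O(1/z)$, and (7.2) follows. $\square$

The condition on $\tau$ allows us to fix $\xi$ with
$$\tfrac12e^{\tau-c^*}<\xi<1-\vartheta.$$
Take $K$, $\Lambda$ and $y$ from Corollary 5, and note that $y\le z$. With $\delta:=1/(2\log x)$, define
$$G(v):=\big(\log L(v;z)-\Lambda+\delta\big)K(v).$$
By (4.4), $\ell_p(v_p)\succeq0$ for $y<p\le z$. So (1.11) implies $G-\delta K\succeq0$. Thus
$$G\succeq0,\qquad\widehat G(\varnothing)\ge\delta,\qquad G(\mathbf 1)\le x^\xi\log x.\tag{7.3}$$

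Let $\mathcal P$ be the set of primes $q\equiv\iota\pmod4$ in $(x/2,x]$. For $q\in\mathcal P$ and $m\ge1$ we have $\chi_{\iota q}(m)=\big(\frac mq\big)$. If $m>1$ is squarefree, both $q\mapsto\big(\frac mq\big)$ and $q\mapsto\big(\frac{-m}q\big)$ are non-principal characters modulo $4m$. If in addition all prime factors of $m$ are at most $z$, then $\log m\ll z$.

We detect the class of $q$ modulo $4$ by $\frac12\big\{1+\iota\big(\frac{-1}q\big)\big\}$, and apply (7.1) to each term in the expansion of $G$. For $\omega=\pm1$, write $G(\omega\chi)$ for the value of $G$ at $v_p=\omega\chi(p)$. We obtain
$$\sum_{q\in\mathcal P}G(\omega\chi_{\iota q})\log q=\frac x4\,\widehat G(\varnothing)+O\big(G(\mathbf 1)x^\vartheta z^2\big)\ge\frac{\delta x}8,$$
by (7.3) and $\xi+\vartheta<1$. Each term on the left is at most $x^\xi(\log x)^2$. So for each $\omega$ there are $\gg x^{1-\xi}(\log x)^{-3}$ primes $q\in\mathcal P$ with $G(\omega\chi_{\iota q})>0$. Since $K\ge0$, they satisfy
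$$\log L(\omega\chi_{\iota q};z)>\Lambda-\delta.\tag{7.4}$$

For $\omega=1$, the relations (7.4) and (7.2) give $\log L(1,\chi_{\iota q})\ge\Lambda-1/\log x$. By (1.14), this implies (1.1).

For $\omega=-1$, we use the identity
$$L(v;z)L(-v;z)=\prod_{p\le z}(1-p^{-2})^{-1}\le\zeta(2).$$
With (7.4) and (7.2) it gives $\log L(1,\chi_{\iota q})\le\log\zeta(2)-\Lambda+1/\log x$. By (1.14), this implies (1.9).

As $\xi$ may be taken arbitrarily close to $\frac12e^{\tau-c^*}$, we obtain the stated counts. The last assertion follows from Lemma 3.3 with $\vartheta=\frac12$. $\square$

## § 8. Proof of Theorem 1

Since $\tau<c^*$, we can fix $\xi$ with $\frac12e^{\tau-c^*}<\xi<\frac12$. For large $x$, the resonator of Corollary 5 meets the hypotheses of Theorem 3. By that theorem and (1.14), at least $x^{1-\xi}(\log x)^{-4}$ discriminants $d=q_1q_2\le x$ satisfy (1.1). Letting $\xi$ decrease to $\frac12e^{\tau-c^*}$, we get (1.7).

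By Lemma 3.3 we may take $\tau=-1/5$. The exponent $1-\frac12e^{\tau-c^*}$ is then larger than $\frac12$, which gives the assertion on (1.8). $\square$
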